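\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dH}{d_{\mathbb{H}}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Locality-Sensitive Hashing for\\ High-Dimensional Hyperbolic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A locality-sensitive hash function makes points within distance $r$ collide with probability at least $p_1$, and points at distance at least $R=cr$ with probability at most $p_2$. Its quality is measured by the exponent $\ln p_1/\ln p_2$. The best exponent in high-dimensional Euclidean space is $1/c^2$. In high-dimensional hyperbolic space, the known constructions have exponent of order $1/c$, and the known lower bound is $1/c^2$ at small scales.

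We determine the optimal hyperbolic exponent exactly, for all $r<R$. With $a=\cosh r$ and $b=\cosh R$, it equals $\frac{a^2-1}{2(b-1)}$ when $b\ge a^2$, and $1-\frac{b-a}{2(b-\sqrt b)}$ otherwise. Its supremum over all scales is the Euclidean value $1/c^2$ if and only if $c\ge2$. For $c<2$, hyperbolic space is strictly harder to hash than Euclidean space. If data and queries may use different hash functions, the optimal exponent drops to $\frac{a-1}{b-1}$.

We also reduce hyperbolic nearest neighbor search to logarithmically many Euclidean queries, with no dependence on the spread of the input. This gives query time $O(dn^{1/(2c^2-1)+\eps})$ for approximation factor $c$, and $O(dn^{1/(2e^A-1)+\eps})$ for any constant additive error $A$, in every dimension $d$.
\end{abstract}

\section{Introduction}

A random function $h$ on a metric space is \emph{$(r,R,p_1,p_2)$-sensitive} if two points at distance at most $r$ get the same value with probability at least $p_1$, while two points at distance at least $R$ do so with probability at most $p_2$. Indyk and Motwani~\cite{IM98} turned such locality-sensitive hashing (LSH) into a data structure for near neighbor search. For $n$ points and approximation factor $c=R/r$, it uses about $n^{1+\rho}$ space and $n^{\rho}$ hash evaluations per query, where $\rho=\ln p_1/\ln p_2$. The smallest achievable $\rho$ is thus a basic parameter of a geometry.

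For Euclidean space this parameter is known. Andoni and Indyk~\cite{AI06} achieved $1/c^2+o(1)$, and O'Donnell, Wu and Zhou~\cite{OWZ14} proved a matching lower bound.

Hyperbolic space $\HH^d$ is a standard host for hierarchical data~\cite{NK17}, and searching in it is well understood when $d$ is constant~\cite{KL06,KW25,PV,Nav26}. Much less is known when $d$ is large. Deng, Gao, Lu, Luo and Xin~\cite{LSH26} constructed LSH families with exponent at most $1/c$ for $d=2$ and at most $1.59/c$ for $d\ge3$. They also carried the Euclidean lower bound $1/c^2$ over to small regions of $\HH^d$. These bounds are a quadratic factor apart, which leaves the following question.
\begin{quote}
What is the optimal LSH exponent of high-dimensional hyperbolic space?
\end{quote}
Since $\HH^d$ cannot be rescaled, the answer may depend on $r$ as well as on $c$. Large scales look like trees, and one might expect trees to be easy to hash. This suggests a second question.
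\begin{quote}
Is hyperbolic space, at every scale, at least as easy to hash as Euclidean space?
\end{quote}
We answer the first question with a closed formula. The answer to the second is yes for $c\ge2$ and no for every $c<2$.

\paragraph{Our Results.}
For $0<r<R$, put $a=\cosh r$ and $b=\cosh R$, and define
\begin{equation}\label{eq:rho}
\rho(r,R)=
\begin{cases}
\dfrac{a^2-1}{2(b-1)} & \text{if } b\ge a^2,\\[3mm]
1-\dfrac{b-a}{2(b-\sqrt b)} & \text{if } b<a^2,
\end{cases}
\qquad\qquad
\rho_{\rm as}(r,R)=\frac{a-1}{b-1}.
\end{equation}
On the negative side (Section~\ref{sec:lower}), no LSH family for $\HH^d$ has exponent below $\rho(r,R)-o(1)$, unless its collision probabilities are exponentially small in $d$. On the positive side (Section~\ref{sec:upper}), we attain exponent $\rho(r,R)+\eps$ with probabilities independent of $d$ and evaluation time linear in $d$. So $\rho(r,R)$ is the optimal exponent (Theorem~\ref{thm:main}). In the asymmetric setting, where data and queries use different functions, the optimal exponent is the smaller number $\rho_{\rm as}(r,R)$.

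Section~\ref{sec:shape} evaluates the formula for $R=cr$. It is below $1/c$ at every scale. For $c\ge2$ it equals $\sinh^2r/(4\sinh^2(cr/2))$, whose supremum over $r$ is exactly $1/c^2$. For $1<c<2$ it exceeds $1/c^2$ at some scales and tends to $1/2$ as $r\to\infty$.

Data structures can do better than hashing (Section~\ref{sec:ann}). Let $D$ be the distance from a query to the data set. For any fixed $C>1$, we find a data point at distance at most $\min\{CD,\,D+2\ln C\}$ in time $O(dn^{1/(2C^2-1)+\eps})$. The exponent is that of the Euclidean structure of Andoni and Razenshteyn~\cite{AR15}. In particular, an arbitrarily small constant additive error is possible in time sublinear in $n$ and linear in $d$.

\paragraph{Overview of Main Techniques.}
Our starting point is the construction of navigable graphs in constant dimension by Deng, Gao, Liu, Lu, Luo, Weng and Xin~\cite{Nav26}. They split hyperbolic geometry into a local part, treated with a Euclidean tool, and a global part, organized by the levels of the binary tiling. Their tiles cannot be used here. The tiles distort distances by an additive term of order $\ln d$, and each has exponentially many neighbors. We keep the levels and the division of labor. We make the levels thin, and we replace the cubical tiles with the cells of a random Euclidean partition.

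For \emph{local hashing}, we use a Euclidean family whose collision probability at distance $s$ is essentially $e^{-\beta s^2}$. For \emph{global hashing}, we match the levels in pairs, with a random gap, and let each pair share one Euclidean partition. A near pair of points lands on matched levels with a probability too large to affect the exponent.

The difficulty is that a cell wide enough to join a low point to a high point also holds many low points that are far from each other. There are two remedies: narrow the cells, or discard low points at random. Discarding is paid for once by a low--high pair and twice by a low--low pair. Balancing the remedies is a linear program in two variables. The two cases of~\eqref{eq:rho} correspond to whether discarding is needed.

For the lower bound, we put a Boolean cube on each of two levels and add noise, following~\cite{OWZ14}. Their argument uses log-convexity of noise stability, which can fail for collisions between two different levels. An inequality of Sa\u{g}lam~\cite{Sag18} for nonnegative vectors takes its place and gives exactly the value of the linear program.

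For nearest neighbor search, we also borrow from~\cite{Nav26} the idea of compressing the hierarchy to linear size and storing a best input point for leaving each part of it. One stored point accounts for all distant data. The remaining candidates lie in logarithmically many levels.

\section{Related Work}

\paragraph{Locality-Sensitive Hashing}
Lower bounds on the exponent were first proved by Motwani, Naor and Panigrahy~\cite{MNP07} and made tight for $\ell_1$ and $\ell_2$ in~\cite{OWZ14}. Partitions that depend on the data reach $1/(2c^2-1)$ in Euclidean space~\cite{AR15}. Asymmetric hashing has been studied for inner product search~\cite{SL14}. For hyperbolic space, the closest work is~\cite{LSH26}. The exponent $1/c$ can also be obtained in every dimension from a Poisson process of hyperplanes, because the measure of the hyperplanes separating two points is proportional to their distance~\cite{Rob98}. Our exponent is strictly smaller for all $r$ and $c$.

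\paragraph{Hyperbolic Nearest Neighbor Search}
Krauthgamer and Lee~\cite{KL06} treat locally doubling Gromov-hyperbolic spaces. For $\HH^d$, Kisfaludi-Bak and van Wordragen~\cite{KW25} obtain multiplicative error, Park and Vigneron~\cite{PV} obtain additive error, and~\cite{Nav26} gives graph-based search. All of these bounds are exponential in $d$. Wu and Charikar~\cite{WC20} reduce hyperbolic search to Euclidean search by cutting the Poincar\'e ball into shells. We use the same kind of slicing, but the number of slices we query does not depend on where the points lie. Our use of connected components to limit the relevant scales comes from Har-Peled, Indyk and Motwani~\cite{HIM12}.

\section{Preliminaries}

\subsection{Locality-Sensitive Hashing}

\begin{definition}
A random function $h$ on $\HH^d$ is \emph{$(r,R,p_1,p_2)$-sensitive} if $\Pr[h(v)=h(w)]\ge p_1$ whenever $\dH(v,w)\le r$, and $\Pr[h(v)=h(w)]\le p_2$ whenever $\dH(v,w)\ge R$. A random pair $(h,h')$ is an \emph{asymmetric} $(r,R,p_1,p_2)$-sensitive family if the same bounds hold for the event $h(v)=h'(w)$.
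\end{definition}

We call a pair \emph{near} in the first case and \emph{far} in the second. To give a point a \emph{private label} means to hash it to a value that no other point receives.

\begin{definition}\label{def:opt}
The \emph{optimal exponent} at $(r,R)$ is the infimum of $\ln p_1/\ln p_2$ over all constants $0<p_2<p_1<1$ such that $\HH^d$ has an $(r,R,p_1,p_2)$-sensitive family for every $d$. The optimal asymmetric exponent is defined in the same way.
\end{definition}

As in the Euclidean case~\cite{OWZ14}, some restriction of this kind is needed to exclude degenerate families with $p_2=0$ and $p_1$ rapidly vanishing in $d$.

\subsection{Hyperbolic Spaces}

We work in the half-space model, with $d\ge2$. A point $v=(z,x)$ has a height $z>0$ and a horizontal position $x\in\RR^{d-1}$. For $v=(z,x)$ and $w=(z',x')$,
\begin{equation}\label{eq:sinh}
2\sinh\frac{\dH(v,w)}{2}=\frac{\|v-w\|}{\sqrt{zz'}},
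\end{equation}
where $\|\cdot\|$ is the Euclidean norm. If $z'=uz$, this can be rewritten as
\begin{equation}\label{eq:horiz}
\|x-x'\|^2/z^2=2u\cosh\dH(v,w)-u^2-1 .
\end{equation}
In particular $\dH(v,w)\ge|\ln u|$, with equality when $x=x'$.

\paragraph{Horizontal Thresholds}
Define
\[
N(u)=2ua-u^2-1,\qquad F(u)=2ub-u^2-1,\qquad F_0=F(1)=2(b-1).
\]
By~\eqref{eq:horiz}, points at heights $z$ and $uz$ are near exactly when $\|x-x'\|^2/z^2\le N(u)$. They are far exactly when $\|x-x'\|^2/z^2\ge F(u)$. For $|\ln u|\le r$ we have $0\le N(u)<F(u)$ and
\begin{equation}\label{eq:ratio}
\frac{N(u)}{F(u)}=\frac{a-\cosh\ln u}{b-\cosh\ln u}\le\frac{a-1}{b-1}=\rho_{\rm as}(r,R).
\end{equation}
We will also use two identities, the second of which requires $2F(u)>F_0$:
\begin{equation}\label{eq:ident}
N(u)=a^2-1-(u-a)^2,\qquad
\frac{N(u)+F(u)-F_0}{2F(u)-F_0}=1-\frac{b-a}{2b-u-b/u}.
\end{equation}
The second follows from $F(u)-N(u)=2u(b-a)$ and $2F(u)-F_0=2u(2b-u-b/u)$.

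The two expressions in~\eqref{eq:rho} are smooth and both equal $1/2$ when $b=a^2$. So $\rho$ is locally Lipschitz in $(r,R)$. Moreover $\rho_{\rm as}<\rho<1$. The first inequality follows from $a>1$ when $b\ge a^2$, and from $2(b-\sqrt b)>b-1$ when $b<a^2$.

\section{Locality-Sensitive Hashing in $\HH^d$}\label{sec:upper}

Section~\ref{sec:local} gives the Euclidean family used on the levels. Section~\ref{sec:global} combines the levels, and Section~\ref{sec:asym} treats the asymmetric case. Section~\ref{sec:ann} turns to data structures.

\subsection{Local Hashing}\label{sec:local}

We need to control one Euclidean family at several distances at once. Correlated sampling~\cite{KT02,Cha02}, applied to Gaussian densities, gives an exact formula.

\begin{lemma}\label{lem:local}
For every $m\ge1$ and $\beta>0$ there is a random function $\psi$ on $\RR^m$ such that $\Pr[\psi(x)=\psi(x')]=\kappa_\beta(\|x-x'\|)$, where $\kappa_\beta$ is decreasing and
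\[
\frac{e^{-\beta s^2}}{3(1+\sqrt{2\beta}\,s)}\le\kappa_\beta(s)\le e^{-\beta s^2}.
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be the centered Gaussian density on $\RR^m$ with covariance $(8\beta)^{-1}I$. The set $U_x=\{(\xi,y):0<y\le\varphi(\xi-x)\}$ has volume $1$. Take a Poisson process of triples $(\xi,y,\tau)$ with unit intensity on $\RR^m\times(0,\infty)^2$. Let $\psi(x)$ be the triple with the smallest $\tau$ among those with $(\xi,y)\in U_x$.

We have $\psi(x)=\psi(x')$ exactly when the first triple over $U_x\cup U_{x'}$ lies over $U_x\cap U_{x'}$. Let $Q$ be the upper tail of the standard normal distribution, and put $t=\sqrt{2\beta}\,\|x-x'\|$. The intersection has volume $2Q(t)$ and the union has volume $2-2Q(t)$. So the collision probability is $Q(t)/(1-Q(t))$, which lies between $Q(t)$ and $2Q(t)$. The claim follows from the standard bounds
\[
\frac{e^{-t^2/2}}{\sqrt{2\pi}\,(1+t)}\le Q(t)\le\frac12e^{-t^2/2}. \qedhere
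\]
\end{proof}

The function $\psi$ has an infinite description. The next lemma, proved in Appendix~\ref{apd}, replaces it with an efficient one.

\begin{lemma}\label{lem:fast}
For every $\delta>0$ there is a random function on $\RR^m$ that is described by $O_\delta(m)$ numbers, can be evaluated with $O_\delta(m)$ operations, and has all collision probabilities within $\delta$ of those in Lemma~\ref{lem:local}.
\end{lemma}

\subsection{Global Hashing}\label{sec:global}

\paragraph{Two levels.}
Let $p$ be the collision probability allowed for far pairs. Consider only the heights $1$ and $u\ge1$. Hash the horizontal positions with $\beta=\alpha\ln(1/p)$, and keep each point of the lower level with probability $p^\sigma$. A far pair can be low--high, low--low or high--high. The three inequalities in the next lemma handle these three cases in order.

\begin{lemma}\label{lem:balance}
For every $u\in[1,e^r]$ there are $\alpha>0$ and $\sigma\ge0$, with $\sigma=0$ if $u=1$, such that
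\[
\alpha F(u)+\sigma\ge1,\qquad \alpha F_0+2\sigma\ge1,\qquad \alpha u^2F_0\ge1,
\]
and $\alpha N(u)+\sigma\le\rho(r,R)$.
\end{lemma}

\begin{proof}
Write $N=N(u)$ and $F=F(u)$.

Suppose $F\le F_0$, which includes the case $u=1$. Take $\sigma=0$ and $\alpha=1/F$. The three inequalities hold, and $\alpha N\le\rho_{\rm as}<\rho$ by~\eqref{eq:ratio}.

Suppose $F>F_0$ and $b\ge a^2$. Take $\sigma=0$ and $\alpha=1/F_0$. The three inequalities hold, and $\alpha N\le(a^2-1)/F_0=\rho$ by~\eqref{eq:ident}.

Finally, suppose $F>F_0$ and $b<a^2$. Take
\[
\alpha=\frac1{2F-F_0},\qquad \sigma=\frac{F-F_0}{2F-F_0}.
\]
The first two inequalities hold with equality. The third holds because $(u^2+1)F_0-2F=2b(u-1)^2\ge0$. By~\eqref{eq:ident} and $u+b/u\ge2\sqrt b$,
\[
\alpha N+\sigma=1-\frac{b-a}{2b-u-b/u}\le1-\frac{b-a}{2b-2\sqrt b}=\rho. \qedhere
\]
\end{proof}

\paragraph{All levels.}
Put $L=\ln(1/p)$ and $\eta=1/L$. \emph{Level $i$} consists of the points at height $z_i=e^{i\eta}$, for $i\in\mathbb Z$. Rounding the height of a point down to a level moves it by less than $\eta$. We therefore hash the rounded points, using the thresholds $r'=r+2\eta$ and $R'=R-2\eta$. We assume that $p$ is small enough that $r'<R'$. Algorithm~\ref{alg:hash} gives the construction.

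\begin{algorithm}[htbp]
\caption{Sampling a hash function on the levels}
\label{alg:hash}
\begin{algorithmic}[1]
\State Let $K=\lfloor r'/\eta\rfloor$. Choose $k\in\{0,\dots,K\}$ and $\theta\in\{0,1\}$ uniformly at random.
\If{$k=0$}
\State Make each level $i$ a group by itself, named $i$.
\Else
\State For each $i$ with $\lfloor i/k\rfloor\equiv\theta\pmod 2$, make levels $i$ and $i+k$ a group named $i$.
\EndIf
\State Take $\alpha,\sigma$ from Lemma~\ref{lem:balance} for $u=e^{k\eta}$ and the thresholds $r',R'$.
\State Sample $\psi$ from Lemma~\ref{lem:local} with $\beta=\alpha L$.
\State Give each point $(z,x)$ of group $i$ the label $(i,\psi(x/z_i))$.
\State Independently for each point on the lower level of its group, replace its label by a private label with probability $1-p^\sigma$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:upper}
For all $0<r<R$ there are $p_0,\gamma>0$ such that, for every $d$ and every $0<p\le p_0$, the space $\HH^d$ has an $(r,R,p_1,p)$-sensitive family with
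\[
p_1\ge\gamma\,\frac{p^{\rho(r,R)}}{\ln^{3/2}(1/p)} .
\]
\end{theorem}

\begin{proof}
In this proof $N$, $F$ and $F_0$ refer to the thresholds $r',R'$. For each choice of $k$ and $\theta$, every level belongs to exactly one group.

Take a far pair. Its rounded points are distinct and at distance at least $R'$. Fix $k$ and $\theta$. The points can collide only if they lie in the same group $i$. Let $s$ be their horizontal distance divided by $z_i$. Then $\psi$ gives them the same value with probability at most $p^{\alpha s^2}$. There are three cases.
\begin{itemize}
\item If they lie on different levels, then $s^2\ge F(u)$ and one of them must keep its label. They collide with probability at most $p^{\alpha F(u)+\sigma}$.
\item If both lie on the lower level, then $s^2\ge F_0$ and both must keep their labels. They collide with probability at most $p^{\alpha F_0+2\sigma}$.
\item If both lie on the upper level, then $s^2\ge u^2F_0$. They collide with probability at most $p^{\alpha u^2F_0}$.
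\end{itemize}
By Lemma~\ref{lem:balance}, each bound is at most $p$.

Take a near pair. Its rounded points are at distance at most $r'$, so they lie on levels $i$ and $i+j$ with $0\le j\le K$. With probability at least $1/(2K+2)$ we choose $k=j$ and put these levels in one group. Then $s^2\le N(u)$, and both points keep their labels with probability $p^\sigma$. (If $j=0$, then $\sigma=0$.) Since $\alpha N(u)\le1$, Lemmas~\ref{lem:local} and~\ref{lem:balance} show that the pair collides with probability at least
\[
\frac1{2K+2}\cdot\frac{p^{\alpha N(u)+\sigma}}{3(1+\sqrt{2L})}\ge\frac{p^{\rho(r',R')}}{6(K+1)(1+\sqrt{2L})}.
\]
Here $K=O_r(L)$. Also $\rho(r',R')\le\rho(r,R)+O_{r,R}(1/L)$ and $p^{1/L}=1/e$. This gives the stated bound.
\end{proof}

\paragraph{Evaluation time.}
Given $\eps>0$, fix $p$ so small that the exponent in Theorem~\ref{thm:upper} is below $\rho(r,R)+\eps/2$. Replacing $\psi$ as in Lemma~\ref{lem:fast} changes every collision probability by at most $\delta$. For small $\delta$ the exponent stays below $\rho(r,R)+\eps$. The proof uses only pairwise independence of the coins in the last step, so for inputs of finite precision a pairwise independent hash function can supply them. One evaluation then takes $O_{r,R,\eps}(d)$ operations. We have not tried to make the hidden constant small.

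\subsection{Asymmetric Hashing}\label{sec:asym}

With two functions, each data level can be compared with a single query level. Then only one kind of far pair remains.

\begin{theorem}\label{thm:upper-as}
Theorem~\ref{thm:upper} holds for asymmetric families with $\rho_{\rm as}(r,R)$ in place of $\rho(r,R)$.
\end{theorem}

\begin{proof}
Round to levels as before. Choose $k\in\{-K,\dots,K\}$ uniformly, put $u=e^{k\eta}$, and sample $\psi$ with $\beta=L/F(u)$. Define
\[
h(z_i,x)=(i,\psi(x/z_i)),\qquad h'(z_{i+k},x)=(i,\psi(x/z_i)).
\]
A far pair can collide only if its levels are $i$ and $i+k$ for some $i$. It then collides with probability at most $e^{-\beta F(u)}=p$. A near pair has the right gap with probability $1/(2K+1)$. It then collides with probability at least $p^{N(u)/F(u)}/(3+3\sqrt{2L})$. Now use~\eqref{eq:ratio} and the local Lipschitz continuity of $\rho_{\rm as}$.
\end{proof}

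\subsection{Approximate Nearest Neighbor Search}\label{sec:ann}

Let $X\subset\HH^d$ have $n\ge2$ points. A Euclidean \emph{$C$-ANN structure} for a set returns, for any query, a point of the set at most $C$ times as far as the nearest one. We work in the real RAM with logarithms and floors.

\begin{theorem}\label{thm:reduction}
Let $C\ge1$ and $0<\eps<1$. There is a data structure that, given $q\in\HH^d$, returns $y\in X$ with
\[
\sinh\frac{\dH(q,y)}2\le(1+\eps)\,C\,\sinh\frac{\dH(q,X)}2 .
\]
It consists of a Euclidean $C$-ANN structure for $X$, one such structure for each part of a partition of $X$, and $O(n\log(n/\eps))$ further words, computed in $O(dn^2\log(n/\eps))$ time. A query makes $O(\eps^{-1}\log(Cn/\eps))$ Euclidean queries and spends $O(d+\log n)$ extra time on each.
\end{theorem}

\begin{proof}
Give $v=(z,x)\in X$ the weight $\omega(v)=\sqrt z$. By~\eqref{eq:sinh}, it suffices to minimize $\Phi(v)=\|v-q\|/\omega(v)$ within a factor $(1+\eps)C$. Let $v^*$ be a minimizer. The parts of the partition are the non-empty sets
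\[
X_j=\{v\in X:(1+\eps)^j\le\omega(v)<(1+\eps)^{j+1}\}.
\]

\emph{The compressed hierarchy.} For $i\in\mathbb Z$, join two points of $X$ if their Euclidean distance is at most $2^i$. Call the connected components \emph{$i$-clusters}. An $i$-cluster has diameter at most $(n-1)2^i$, and distinct $i$-clusters are more than $2^i$ apart. Over all $i$ there are fewer than $2n$ distinct clusters, and they form a tree that can be read off a minimum spanning tree. With jump pointers, we can find the $i$-cluster of a given point in $O(\log n)$ time. Each cluster $B$ stores a representative $v_B\in B$ and its largest weight $W_B$.

Put $m=\lceil\log_2(8n/\eps)\rceil$. For every $i$ and every $i$-cluster $B$, let $B^+$ be the $(i+m)$-cluster containing it. If $B^+\ne X$, store an \emph{exit point} $e(B,B^+)$ that minimizes $\|v-v_B\|/\omega(v)$ over $v\in X\setminus B^+$. A fixed set $B$ has $B^+=B$ for all but the last $m$ values of $i$ at which it is a cluster. So there are $O(nm)$ distinct pairs $(B,B^+)$, and each exit point takes $O(dn)$ time to find.

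\emph{The query.} Query the structure for $X$ to get $v_0$, and put $\Delta=\|q-v_0\|$. If $\Delta=0$, return $v_0$. Otherwise let $i=\lceil\log_2\Delta\rceil$, let $B$ be the $i$-cluster of $v_0$, and put $W=W_{B^+}$. Query every part $X_j$ whose weight range meets the interval $[\eps W/(32Cn^2),\,W]$. Among the answers and the exit point $e(B,B^+)$, if it exists, return the point with the smallest $\Phi$. The number of parts queried is as stated.

\emph{Correctness.} Suppose first that $v^*\notin B^+$. We have $\|q-v_B\|\le n2^i$, while every $v\notin B^+$ has $\|v-v_B\|>2^{i+m}\ge(8n/\eps)2^i$. So $\|v-q\|/\|v-v_B\|\in[1-\eps/8,\,1+\eps/8]$ for all such $v$. Hence the exit point has $\Phi$ at most $(1+\eps)\Phi(v^*)$.

Suppose now that $v^*\in B^+$, so that $\omega(v^*)\le W$. Every point of $B^+$ is within $n2^{i+m}\le32n^2\Delta/\eps$ of $q$, and $\|v^*-q\|\ge\Delta/C$. Comparing $v^*$ with the heaviest point of $B^+$ gives
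\[
\frac{\Delta}{C\,\omega(v^*)}\le\Phi(v^*)\le\frac{32n^2\Delta}{\eps W}.
\]
Thus $\omega(v^*)\ge\eps W/(32Cn^2)$, and the part containing $v^*$ is queried. Its answer $y$ has $\|y-q\|\le C\|v^*-q\|$ and $\omega(y)\ge\omega(v^*)/(1+\eps)$. So $\Phi(y)\le(1+\eps)C\,\Phi(v^*)$.
\end{proof}

For fixed $C>1$ and $\eps>0$, the near neighbor structure of~\cite{AR15} and the reduction of~\cite{HIM12} give a randomized Euclidean $C$-ANN structure with space $O(dn^{1+\tau+\eps})$ and query time $O(dn^{\tau+\eps})$, where $\tau=1/(2C^2-1)$. Repetition makes its failure probability on each query polynomially small.

\begin{corollary}\label{cor:ann}
Fix $C>1$ and $\eps>0$, and let $\tau=1/(2C^2-1)$. Any $n$ points $X\subset\HH^d$ can be stored in space $O(dn^{1+\tau+\eps})$ so that, for each query $q$, in time $O(dn^{\tau+\eps})$ and with high probability, we find $y\in X$ with
\[
\dH(q,y)\le\min\{C\,\dH(q,X),\ \dH(q,X)+2\ln C\}.
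\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:reduction} with Euclidean factor $C/(1+\eps')$ and accuracy $\eps'$, for a small enough constant $\eps'$. Then use $C\sinh t\le\sinh(Ct)$ and $C\sinh t\le\sinh(t+\ln C)$ for $t\ge0$.
\end{proof}

Taking $C=e^{A/2}$ gives additive error $A$ with exponent $1/(2e^A-1)$. When the data and the query all have the same height, the guarantee of Theorem~\ref{thm:reduction} is exactly that of Euclidean search in $\RR^{d-1}$. So a better exponent for that guarantee would also improve Euclidean search.

\section{Lower Bounds}\label{sec:lower}

We now show that both hashing constructions are optimal. The main tool is the following inequality. Appendix~\ref{apd} contains a short proof for completeness.

\begin{lemma}[Sa\u{g}lam~\cite{Sag18}]\label{lem:saglam}
Let $S$ be a symmetric matrix with nonnegative entries, and let $f,g$ be nonnegative vectors of Euclidean norm at most $1$. Put $\mu_k=\langle g,S^kf\rangle$. Then $\mu_k^{1/k}\le\mu_{k+2}^{1/(k+2)}$ for every integer $k\ge1$.
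\end{lemma}

Let $(T_s)_{s\ge0}$ be a continuous semigroup of symmetric nonnegative matrices. For $f,g$ as in the lemma,
\begin{equation}\label{eq:heat}
\langle g,T_sf\rangle\le\langle g,T_tf\rangle^{s/t}\qquad\text{whenever }0<s\le t .
\end{equation}
Indeed, if $s/t=k/k'$ with $k$ and $k'$ even, apply the lemma repeatedly with $S=T_{s/k}$. The general case follows by continuity.

\begin{theorem}\label{thm:lower}
For all $0<r<R$ and $0<\eps<\rho_{\rm as}(r,R)$ there is $\nu>0$ with the following property. Put $\zeta=2e^{-\nu(d-1)}$. Every $(r,R,p_1,p_2)$-sensitive family on $\HH^d$ satisfies
\[
p_1\le(p_2+\zeta)^{\rho(r,R)-\eps}+\zeta .
\]
Every asymmetric family satisfies the same bound with $\rho_{\rm as}(r,R)$ in place of $\rho(r,R)$.
\end{theorem}

\begin{proof}
In the symmetric case, put $u=\min\{a,\sqrt b\}$. In the asymmetric case, put $u=1$. In both cases $1\le u<e^r$, so $N=N(u)>0$. Write $F=F(u)$. Let $0<\delta<N$ be small in terms of $r$, $R$ and $\eps$, and set
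\[
s_1=N-\delta,\qquad s_2=F+\delta,\qquad s_0=F_0+\delta .
\]

\emph{The hard instance.} Put $m=d-1$ and $\lambda=\delta/(2\max\{s_0,s_2\}^2)$. Consider the cube $V=\{0,(\lambda m)^{-1/2}\}^m\subset\RR^m$, placed once at height $1$ and once at height $u$. Let $T_s$ be the Markov operator on $V$ that flips each coordinate independently with probability $(1-e^{-2\lambda s})/2$. These operators form a continuous semigroup of symmetric nonnegative matrices.

Let $x$ be uniform in $V$, and let $x'$ be obtained from $x$ by $T_s$. Then $\|x-x'\|^2$ is $1/\lambda$ times the fraction of flipped coordinates. Its mean is $(1-e^{-2\lambda s})/(2\lambda)$, which lies in $[s-\lambda s^2,s]$. For $s\in\{s_0,s_1,s_2\}$ the mean is therefore within $\delta/2$ of $s$. By Hoeffding's inequality,
\begin{equation}\label{eq:conc}
\Pr\bigl[\,\bigl|\|x-x'\|^2-s\bigr|>\delta\,\bigr]\le2e^{-\nu m}=\zeta,\qquad\text{where }\nu=\lambda^2\delta^2/2 .
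\end{equation}

\emph{Collision probabilities as inner products.} The hash function induces a random partition $\pi$ of the disjoint union of the two cubes. In the asymmetric case, we use $h$ on the first cube and $h'$ on the second. There are finitely many such partitions. On triples $(x,\pi,B)$, with $x\in V$ and $B$ a block of $\pi$, define
\begin{align*}
f(x,\pi,B)&=\sqrt{2^{-m}\Pr[\pi]}\cdot\mathbf 1[\text{the first copy of $x$ is in $B$}],\\
g(x,\pi,B)&=\sqrt{2^{-m}\Pr[\pi]}\cdot\mathbf 1[\text{the second copy of $x$ is in $B$}].
\end{align*}
Both are nonnegative unit vectors. Let $T_s$ act on the coordinate $x$. Then $\langle g,T_sf\rangle$ is the probability that $(1,x)$ and $(u,x')$ collide. In the symmetric case, $\langle f,T_sf\rangle$ is the probability that $(1,x)$ and $(1,x')$ collide.

Put $\bar p=p_2+\zeta$. We may assume $\bar p<1$, since otherwise there is nothing to prove. By~\eqref{eq:horiz} and~\eqref{eq:conc},
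\begin{equation}\label{eq:two}
\langle g,T_{s_1}f\rangle\ge p_1-\zeta,\qquad \langle g,T_{s_2}f\rangle\le\bar p .
\end{equation}
In the symmetric case we also have
\begin{equation}\label{eq:third}
\|T_{s_0/2}f\|^2=\langle f,T_{s_0}f\rangle\le\bar p .
\end{equation}
In each case below we prove $p_1-\zeta\le\bar p^{\,t}$, where $t$ tends to the claimed exponent as $\delta\to0$. Choosing $\delta$ small enough then finishes the proof.

\emph{Asymmetric families.} By~\eqref{eq:heat} and~\eqref{eq:two}, $p_1-\zeta\le\bar p^{\,s_1/s_2}$. The exponent tends to $N(1)/F(1)=\rho_{\rm as}$.

\emph{Symmetric families with $b\ge a^2$.} Here $u=a$ and $N=a^2-1\le F_0/2$, so $2s_1\le s_0$. By Cauchy--Schwarz, \eqref{eq:heat} and~\eqref{eq:third},
\[
p_1-\zeta\le\|T_{s_1}f\|=\langle f,T_{2s_1}f\rangle^{1/2}\le\langle f,T_{s_0}f\rangle^{s_1/s_0}\le\bar p^{\,s_1/s_0}.
\]
The exponent tends to $N/F_0=\rho$.

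\emph{Symmetric families with $b<a^2$.} Here $u=\sqrt b$ and $N=2a\sqrt b-b-1>b-1=F_0/2$. So $s_0/2<s_1<s_2$ for small $\delta$. By~\eqref{eq:third}, the nonnegative vector $\tilde f=T_{s_0/2}f/\sqrt{\bar p}$ has norm at most $1$. Put $\vartheta=(2s_1-s_0)/(2s_2-s_0)$. By~\eqref{eq:heat} and~\eqref{eq:two},
\[
\frac{p_1-\zeta}{\sqrt{\bar p}}\le\langle g,T_{s_1-s_0/2}\tilde f\rangle\le\langle g,T_{s_2-s_0/2}\tilde f\rangle^{\vartheta}\le\bar p^{\,\vartheta/2}.
\]
So $p_1-\zeta\le\bar p^{\,(1+\vartheta)/2}$. The exponent tends to $(N+F-F_0)/(2F-F_0)$. By~\eqref{eq:ident} with $u=\sqrt b$, this equals $\rho$.
\end{proof}

Let $p\to0$ in Theorems~\ref{thm:upper} and~\ref{thm:upper-as}. In Theorem~\ref{thm:lower}, let $d\to\infty$ and then $\eps\to0$. This gives our main result.

\begin{theorem}\label{thm:main}
For all $0<r<R$, the optimal LSH exponent of hyperbolic space is $\rho(r,R)$, and the optimal asymmetric exponent is $\rho_{\rm as}(r,R)$.
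\end{theorem}

Theorem~\ref{thm:lower} is stronger than Definition~\ref{def:opt} requires. It also rules out a smaller exponent when $p_2\to0$ with $\ln(1/p_2)=o(d)$.

\section{Comparison with Euclidean Space}\label{sec:shape}

\begin{theorem}\label{thm:shape}
Let $c>1$.
\begin{enumerate}
\item If $c\ge2$, then $\rho(r,cr)=\dfrac{\sinh^2r}{4\sinh^2(cr/2)}$ and $\sup_{r>0}\rho(r,cr)=1/c^2$.
\item If $c<2$, then $\lim_{r\to\infty}\rho(r,cr)=1/2$ and $\sup_{r>0}\rho(r,cr)>1/c^2$.
\item For every $r>0$ we have $\rho(r,cr)<1/c$ and $\rho_{\rm as}(r,cr)<1/c^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Here $b\ge\cosh2r\ge a^2$, so the first case of~\eqref{eq:rho} applies and gives the formula. Convexity gives $\sinh(cr/2)\ge(c/2)\sinh r$, so $\rho\le1/c^2$. The bound is approached as $r\to0$.

(2) As $r\to\infty$, both $b/a^2$ and $a/b$ tend to $0$. So the second case of~\eqref{eq:rho} applies, and $\rho\to1/2$. This exceeds $1/c^2$ when $c>\sqrt2$. When $c\le\sqrt2$, comparing $b=1+c^2r^2/2+c^4r^4/24+O(r^6)$ with $a^2=1+r^2+r^4/3+O(r^6)$ shows that the second case applies for small $r$. Expanding it gives
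\[
\rho(r,cr)=\frac1{c^2}+\frac{(c^2-1)(3c^2-2)}{24c^2}\,r^2+O(r^4),
\]
which exceeds $1/c^2$ for small $r$.

(3) We have $\rho_{\rm as}=\sinh^2(r/2)/\sinh^2(cr/2)<1/c^2$ by strict convexity. For $\rho$, part (1) covers $c\ge2$. If $c<2$ and $b\ge a^2$, then $\rho\le1/2<1/c$. If $b<a^2$, define $r_0>0$ by $\cosh r_0=\sqrt b$. Then $R/2<r_0<r$, because $\cosh^2(R/2)=(b+1)/2<b$. By convexity of $\cosh$,
\[
1-\rho=\frac{\cosh R-\cosh r}{2(\cosh R-\cosh r_0)}\ge\frac{R-r}{2(R-r_0)}>\frac{R-r}{R}=1-\frac1c. \qedhere
\]
\end{proof}

\section{Conclusion and Future Work}

The optimal LSH exponent of $\HH^d$ is determined at every scale by the interaction of two horizontal levels. Our families approach it only for small collision probabilities, and their evaluation time hides a large constant. A construction as practical as cross-polytope hashing on the sphere would be useful. It would also be good to remove the quadratic preprocessing time from Theorem~\ref{thm:reduction}. Finally, our arguments rely on the levels being Euclidean. In complex hyperbolic space they are Heisenberg groups, and we do not know the optimal exponent there.

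\appendix
\section{Missing Proofs in Sections~\ref{sec:upper} and~\ref{sec:lower}}\label{apd}

\begin{proof}[Proof of Lemma~\ref{lem:fast}]
By scaling we may assume $\beta=1$. Write $\kappa=\kappa_1$. We make three changes, each of which alters every collision probability by at most $\delta/3$. The first follows~\cite{AI06}.

First, apply an $m'\times m$ matrix $\Pi$ with independent centered Gaussian entries of variance $1/m'$, and hash in $\RR^{m'}$. For $x\ne0$, the law of $\|\Pi x\|/\|x\|$ depends only on $m'$ and concentrates at $1$ as $m'\to\infty$. The function $t\mapsto\kappa(e^t)$ is uniformly continuous, since it is continuous and has limits at $\pm\infty$. So some $m'=m'(\delta)$ suffices for all pairs.

Second, append to the label the cell of a randomly shifted grid of side $\ell$. For points at distance $s$ in $\RR^{m'}$, this lowers the collision probability by at most $\min\{\kappa(s),\sqrt{m'}\,s/\ell\}$. For large $\ell=\ell(\delta)$, this is at most $\delta/3$ for all $s$.

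Third, within each cell, use coordinates relative to its corner. Only the part of the Poisson process over $U=\bigcup_{x\in[0,\ell]^{m'}}U_x$ matters, and $U$ has finite volume $Z=Z(\delta)$. Ordered by $\tau$, this part is a sequence of independent uniform samples from $U$. Keep the first $J$ samples and use them in all cells. Label $x$ by its cell and the index of the first sample in $U_x$, or privately if there is none. The last event has probability $(1-1/Z)^J$, which is at most $\delta/6$ for large $J=J(\delta)$.

Apart from the multiplication by $\Pi$, the description and the evaluation time depend only on $\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:saglam}]
We use the entropy method, as in~\cite{Sag18,BR}. Assume $\mu_k>0$. Give a sequence $(x_0,\dots,x_k)$ the weight $f(x_0)S(x_0,x_1)\cdots S(x_{k-1},x_k)g(x_k)$, so that the weights sum to $\mu_k$. Let $H$ denote entropy in nats. By Jensen's inequality, every random sequence $Y$ supported on positive weights satisfies
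\begin{equation}\label{eq:gibbs}
\ln\mu_k\ge\EE\ln\operatorname{weight}(Y)+H(Y).
\end{equation}
Equality holds when the law of $Y$ is proportional to the weight, and this law is a Markov chain.

For any Markov chain, $H(Y)=\sum_{i=1}^kH(Y_{i-1},Y_i)-\sum_{i=1}^{k-1}H(Y_i)$. So the right side of~\eqref{eq:gibbs} equals $E_0+\sum_{i=1}^kE_i$, where
\begin{align*}
E_0&=\EE\ln f(Y_0)+\tfrac12H(Y_0)+\EE\ln g(Y_k)+\tfrac12H(Y_k),\\
E_i&=\EE\ln S(Y_{i-1},Y_i)+H(Y_{i-1},Y_i)-\tfrac12H(Y_{i-1})-\tfrac12H(Y_i)\qquad(1\le i\le k).
\end{align*}
Jensen's inequality with the weights $f^2$ and $g^2$ gives $E_0\le\ln\|f\|+\ln\|g\|\le0$.

Take the chain that attains equality in~\eqref{eq:gibbs}. Some $i\ge1$ has $E_i\ge(\ln\mu_k)/k$. Form a Markov chain with $k+2$ steps by replacing step $i$ with three steps, whose pairs have the laws of $(Y_{i-1},Y_i)$, $(Y_i,Y_{i-1})$ and $(Y_{i-1},Y_i)$. Consecutive marginals agree, so this chain exists. Since $S$ is symmetric, each of the three steps contributes $E_i$. Applying~\eqref{eq:gibbs} to the new chain gives
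\[
\ln\mu_{k+2}\ge\ln\mu_k+2E_i\ge\frac{k+2}{k}\ln\mu_k. \qedhere
\]
\end{proof}

\end{document}
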